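\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\pr}{\operatorname{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{Stability implies size-independent performance bounds\\ for monotone networks of coupled queues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study networks of parallel queues in which a backlog at one queue can only slow down the
others, and all rates lie between two positive constants. We prove that if the network tolerates
an increase of its load by a factor $e^\epsilon$, then its steady-state queue lengths have tails
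bounded by $C\epsilon^{-1}x^{-c\epsilon}$, beyond the level at which a queue's service rate
essentially stops depending on its own length. The constants depend neither on the number of
queues nor on how they interact. The bound is optimal up to the values of $c$ and $C$, and it
extends to coupled processors with nonexponential service times. It follows that the stability
threshold of an infinite network is the infimum of those of its finite subnetworks. We also
exhibit nearest-neighbor networks on $\Z^d$, $d\ge2$, which are stable although they are unstable
on every torus, and whose queue lengths have tails $\exp(-(\log x)^{d+o(1)})$.
\end{abstract}

\noindent {\bf Keywords:} stability, coupled processors, infinite queueing network, dimension-free
bound, sharp threshold, hypercontractivity

\vspace{1ex}

\noindent {\bf AMS Subject Classification:} 60K25, 60K35, 90B22, 60E15

\section{Introduction}
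\label{sec:intro}

A base station in a cellular network serves its users more slowly when nearby stations are
transmitting~\cite{bonald}. A machine clears its buffer faster when idle machines assist it. Both
situations lead to parallel queues in which each service rate decreases with the lengths of the
other queues. Building on the dominance arguments of Rao and Ephremides~\cite{rao} and
Szpankowski~\cite{szp}, Borst, Jonckheere and Leskel\"a~\cite{bjl} determined the stability region
of such a system up to its boundary. They assumed finitely many queues, exponential service times,
and service rates with uniform limits at infinity.

The stability region matters as a proxy for the set of loads at which performance is acceptable.
For a large network it is not evident that it deserves this role. Positive recurrence allows the
typical length of a queue to diverge as the network grows, even at loads a fixed distance below
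the stability limit. Lyapunov functions and fluid limits give finite moments~\cite{daimeyn}, but
in general with constants that depend on the network. Bounds that are uniform in the number of
queues are also the main obstacle to proving that an infinite network is stable. They have been
obtained for allocations with special structure. Sankararaman, Baccelli and Foss~\cite{sbf} treated
the rates $x_i/\sum_j a_{i-j}x_j$ on a lattice, Banerjee and Sankararaman~\cite{bs} proved
exponential tails in that model, and Shneer and Stolyar~\cite{ss} treated utility-maximizing
allocations. See also Bramson~\cite{bramson} for load balancing. These works rely on explicit
stability conditions, whereas the region in~\cite{bjl} is defined through stationary distributions
that are usually unknown.

Here we show that monotonicity suffices. Suppose that all rates lie in $[a,b]$ with $a>0$ and, for
simplicity, that the service rate of queue $i$ does not depend on its own length. If the network
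is stable at arrival rates $e^\epsilon\lambda$, then at arrival rates $\lambda$ the steady-state
length $\xi_i$ of this queue satisfies
\begin{equation}
\label{eq:main}
 \pr(\xi_i>x)\le C\epsilon^{-1}x^{-c\epsilon},\qquad x\ge1,
\end{equation}
where $c$ and $C$ depend only on $a$ and $b$. The number of queues and the range, strength and
form of the interaction are arbitrary. Both the prefactor and the exponent have the optimal order,
and two queues already attain the worst case. Thus the universal scale of queue lengths at
distance $\epsilon$ from instability is $(1/\epsilon)^{\Theta(1/\epsilon)}$, rather than the
classical $1/\epsilon$. The same upper bound holds for coupled processors with deterministic,
phase-type or Weibull service times, among others. As a consequence, an infinite network has the
same stability threshold as the family of its finite subnetworks. To our knowledge, these are the
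first results of this kind that hold up to the stability limit for general monotone couplings.

The proof uses no Lyapunov function. The event that a queue exceeds a high level is monotone in
the input, and it is nearly invariant under short time shifts, because queues move at bounded
speed. Monotone events with many symmetries tend to have sharp thresholds. This principle goes
back to Kahn, Kalai and Linial~\cite{kkl} and Friedgut and Kalai~\cite{fk}; see~\cite{vdb,dkt} for
uses of translation symmetry in percolation. The underlying inequalities fail for general
functionals of a Poisson process~\cite{npy}. We replace them by the global hypercontractivity
theorem of Keevash, Lifshitz, Long and Minzer~\cite{kllm}. Its hypothesis is met because queues
store their input: any $r$ extra events, however finely timed, are dominated by a perturbation
spread over $O(r)$ units of time.

Section~\ref{sec:model} sets up the models. Section~\ref{sec:sharp} proves a sharp threshold
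estimate for slowly varying Poisson functionals, and Section~\ref{sec:results} derives the main
results from it. Section~\ref{sec:applications} analyzes the extremal two-queue system and a
lattice network, and Section~\ref{sec:conclusion} lists what remains open.

\section{Model description}
\label{sec:model}

\subsection{Queues with coupled service rates}
\label{sec:markov}

Let $V$ be a finite or countable set of queues. Queue $i$ receives customers at Poisson rate
$\lambda_i$. When the vector of queue lengths is $x\in\Z_+^V$ and $x_i>0$, it loses a customer at
rate $\phi_i(x)$. Following~\cite{bjl}, we assume that $\phi$ is \emph{partially decreasing}:
\[
 \phi_i(x)\ge\phi_i(y)\quad\text{whenever $x\le y$ and $x_i=y_i$}.
\]
Monotonicity is always meant in the weak sense. We also assume that for some $0<a\le b$,
\[
 a\le\lambda_i\le b\quad\text{and}\quad a\le\phi_i(x)\le b\qquad\text{for all $i$ and $x$}.
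\]
We call this the \emph{queue length model}.

We construct it from independent Poisson processes. Queue $i$ has \emph{arrival points} of rate
$\lambda_i$ and \emph{service points} $(t,u)$ of unit intensity on $\R\times(0,b]$. At a service
point a customer leaves if $x_i>0$ and the mark $u$ is at most $\phi_i(x)$. Applying the same point
to two states $x\le y$ preserves their order. Hence, for finite $V$, the path is increasing in the
initial state and in the set of arrival points, and decreasing in the set of service points. This
is the coupling of~\cite[Lemma~1]{bjl}.

For finite $U\subset V$, the \emph{subnetwork} $U$ is obtained by keeping the queues outside $U$
empty. If $V$ is infinite, we assume that $\phi_i(x)=\inf_U\phi_i(x1_U)$, with the infimum over
finite $U\ni i$. This holds for interactions of finite range, and for rates that are continuous
decreasing functions of a sum of interference terms. The subnetwork processes started empty
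increase with $U$, and we define the process on $V$ as their limit. By the assumption on $\phi$,
the limit obeys the above update rule, and it is the smallest process that does.

\subsection{Coupled processors with general service times}
\label{sec:workload}

In the \emph{workload model}, $x_i\in\R_+$ is the unfinished work at queue $i$. Jobs arrive at
Poisson rate $\lambda_i\in[a,b]$. A nonempty queue is drained at speed $\phi_i(x)\in[0,b]$, which
is a decreasing function of the set $\{j\ne i:x_j>0\}$. The discipline within a queue may be any
work-conserving one.

Job sizes are independent and of the form $g(h)$, where the mark $h$ is a standard exponential
variable and $g:(0,\infty)\to(0,\infty)$ is increasing. Every law on $(0,\infty)$ has this form.
We assume that for some $\gamma\ge1$,
\begin{equation}
\label{eq:sizes}
 g(\theta h)\le\theta^\gamma g(h)\qquad\text{for all $\theta\ge1$ and $h>0$}.
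\end{equation}
This holds for deterministic sizes. It also holds if the hazard rate $R$ satisfies
$xR(x)\ge\gamma^{-1}\int_0^xR$, and hence for all gamma, Weibull and phase-type laws on
$(0,\infty)$.

If $x\le y$, then every queue that is nonempty in $x$ drains at least as fast in $x$ as in $y$. So
the path is again increasing in the initial state, in the set of jobs, and in their sizes. An
infinite network is defined as the increasing limit of its finite subnetworks.

\subsection{Stability notions}

In either model, let $X^T$ be the process started empty at time $-T$, and put $X=X^0$. As
in~\cite{loynes,sbf}, $X_i^T(0)$ increases with $T$ to a limit $\xi_i\in[0,\infty]$, and the law
of $X_i(t)$ increases to that of $\xi_i$. We write $\pr_\lambda$ to show the arrival rates. If
$\xi_i^U$ denotes the corresponding limit in the subnetwork $U$, then exchanging two suprema gives
\begin{equation}
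\label{eq:sup}
 \xi_i=\sup_U\xi_i^U .
\end{equation}

Queue $i$ is \emph{stable} if $\xi_i<\infty$ almost surely. This means that the laws of $X_i(t)$
are tight, which is the definition in~\cite{bjl}. A network is stable if all its queues are. A
finite queue length model is stable if and only if it is positive recurrent, and then $\xi$ has
its stationary distribution.

Queue $i$ is \emph{rate stable} if $\E X_i(t)/t\to0$. A stable queue is rate stable, because
$X_i(t)$ is at most the input up to time $t$, so that $(X_i(t)/t)_{t\ge1}$ is uniformly integrable.

\section{Sharp thresholds for Poisson functionals}
\label{sec:sharp}

\subsection{An influence inequality}

Let $\eta$ be a Poisson process with finite nonatomic intensity $\nu$ on a standard Borel space
$Z$. Let $w:Z\to\{1,2,\dots\}$ be an integrable \emph{weight}. For a $\{0,1\}$-valued function $F$
of $\eta$, define
\[
 I(F)=\int w(z)\pr\bigl(F(\eta\cup\{z\})\ne F(\eta)\bigr)\,\nu(dz).
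\]
An \emph{$r$-perturbation} is a set $\zeta=\{z_1,\dots,z_k\}$ with $\sum_l w(z_l)\le r$.
``Almost every'' refers to $\nu^k$ for each $k$.

\begin{proposition}
\label{prop:kkl}
Let $r\ge1$. If $\pr(F(\eta\cup\zeta)\ne F(\eta))\le e^{-11r}$ for almost every $r$-perturbation
$\zeta$, then $I(F)\ge\frac r2\Var F$.
\end{proposition}

This is a weighted Poisson form of the sharp version of Bourgain's theorem in~\cite{kllm}. We
deduce it from the main inequality of that paper in Appendix~\ref{sec:kklproof}.

The quantity $I(F)$ is related to derivatives by the Margulis--Russo formula. If $\eta$ has
intensity $\nu_s=\rho_s\nu_0$ under $\pr_s$, then
\begin{equation}
\label{eq:russo}
 \frac{d}{ds}\E_sF=\int\E_s\bigl[F(\eta\cup\{z\})-F(\eta)\bigr]\,
 \partial_s\log\rho_s(z)\,\nu_s(dz).
\end{equation}
We need this only for two explicit exponential families. For these it follows by differentiating
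the likelihood ratio $e^{\nu_0(Z)-\nu_s(Z)}\prod_{z\in\eta}\rho_s(z)$ and applying the Mecke
equation~\cite[Chapter~4]{lp}.

\subsection{Slowly varying functionals}

Now let $\eta$ be a marked Poisson process on the time axis. Under each $\pr_s$, where
$0\le s\le s_1\le1$, it is stationary with finite rate. The weight of a point is an integrable
function of its mark. A \emph{slot} is an interval $[n,n+1)$ with $n\in\Z$, and $\vartheta_k$
denotes the time shift by $k$.

Let $\xi^T\ge0$ be a function of the points in $[-T,0]$ which increases to $\xi\in[0,\infty]$ as
$T\to\infty$. For a level $y\ge0$ put $F_T=1(\xi^T>y)$ and $F=1(\xi>y)$.

\begin{proposition}
\label{prop:slow}
Suppose that for some $B\ge1$ the following hold for all $s$, $T$ and $y$.
\begin{enumerate}[(i)]
\item The function $s\mapsto\E_sF_T$ is continuously differentiable, with derivative at least
$I_s(F_T)$.
\item For each integer $k\ge0$ there is $J_k\ge0$ with $\E_sJ_k\le Bk$ such that
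$\xi\circ\vartheta_k\le\xi+J_k$ and $\xi\le\xi\circ\vartheta_k+J_k$.
\item For each $r\ge1$ and almost every $r$-perturbation $\zeta$ with times in $[-T,0]$, there are
probability densities $L^+$ and $L^-$ with respect to $\pr_s$ such that
\[
 \pr_s\bigl(F_T(\eta\cup\zeta)\ne F_T(\eta)\bigr)\le\E_s[FL^+]-\E_s[F_TL^-].
\]
Each density has $L^2$ norm at most $B^r$ and depends only on the points in a fixed set of at
most $2r$ slots.
\end{enumerate}
Then there are $c,C>0$, depending only on $B$, such that for all $m\ge0$ and $x\ge1$,
\[
 \pr_0(\xi>m+x)\,\pr_{s_1}(\xi\le m)\le Cx^{-cs_1}.
\]
\end{proposition}

\begin{proof}
We may assume that the left side is positive and that $x$ exceeds a constant depending on $B$.

\emph{Choice of a level.} Put $K=\lfloor x^{1/3}\rfloor$. For each $s$, the integral of
$\pr_s(|\xi-y|\le K^2)$ over $y\in[m,m+x]$ is at most $2K^2$. Hence we can fix $y$ in this
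interval for which the average of this probability over $s$ is at most $2/K$. The set
\[
 S=\{s\in[0,s_1]:\pr_s(|\xi-y|\le K^2)\le4/K\}
\]
then has measure at least $s_1/2$. Fix $s\in S$. By (ii) and Markov's inequality,
\begin{equation}
\label{eq:shift}
 \|F\circ\vartheta_k-F\|_2^2\le 4/K+\pr_s(J_k>K^2)\le(4+B)/K,\qquad 0\le k<K.
\end{equation}

\emph{Small perturbations have little effect.} Let $L$ be one of the densities in (iii), and put
$\bar L=K^{-1}\sum_{k<K}L\circ\vartheta_k$. Each summand is independent of all but at most
$(2r)^2$ of the summands, so $\Var\bar L\le(2r)^2B^{2r}/K$. By stationarity,
$\Cov(F,L)=\Cov(F\circ\vartheta_k,L\circ\vartheta_k)$. Replacing $F\circ\vartheta_k$ by $F$ with
the help of \eqref{eq:shift}, and averaging over $k$, we obtain
\[
 |\Cov(F,L)|\le|\Cov(F,\bar L)|+B^r\sqrt{(4+B)/K}\le B^r\bigl(2r+\sqrt{4+B}\bigr)K^{-1/2}.
\]
Since $\E_sL^\pm=1$, condition (iii) gives
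\[
 \pr_s\bigl(F_T(\eta\cup\zeta)\ne F_T(\eta)\bigr)
 \le2B^r\bigl(2r+\sqrt{4+B}\bigr)K^{-1/2}+B^r\|F-F_T\|_2 .
\]
Take $r=c_1\log x$, where $c_1=c_1(B)>0$ is so small that the first term is at most $e^{-11r}/2$
for all large $x$. The second term does not depend on $\zeta$, and it tends to zero as
$T\to\infty$. By Proposition~\ref{prop:kkl}, for each $s\in S$,
\begin{equation}
\label{eq:largeI}
 I_s(F_T)\ge\tfrac r2\Var_sF_T\qquad\text{for all large $T$}.
\end{equation}

\emph{Integration.} The function $p_T(s)=\E_sF_T$ is increasing, and for large $T$ its values lie
in $(0,1)$. By (i), the derivative of $\log(p_T/(1-p_T))$ is at least $I_s(F_T)/\Var_sF_T$. Fatou's
lemma and \eqref{eq:largeI} show that the increment of this logarithm over $[0,s_1]$ has lower
limit at least $rs_1/4$. Therefore
\[
 \pr_0(\xi>y)\pr_{s_1}(\xi\le y)=\lim_{T\to\infty}p_T(0)(1-p_T(s_1))\le x^{-c_1s_1/4}.
\]
The claim follows because $m\le y\le m+x$.
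\end{proof}

\section{Size-independent bounds and stability}
\label{sec:results}

\subsection{General partially decreasing allocations}

The first result needs neither stability nor any regularity of $\phi$ at infinity.

\begin{theorem}
\label{thm:general}
There are $c,C>0$, depending only on $a$ and $b$, such that in every queue length model, for all
$i\in V$, $0<\epsilon\le1$, $m\ge0$ and $x\ge1$,
\[
 \pr_\lambda(\xi_i>m+x)\;\pr_{e^\epsilon\lambda}(\xi_i\le m)\le Cx^{-c\epsilon}.
\]
\end{theorem}

To verify condition (iii) of Proposition~\ref{prop:slow}, we spread a perturbation out in time.

\begin{lemma}
\label{lem:slots}
Given $k$ points in time, there is a set $W$ of at most $2k$ slots covering them, with the
following property. Each point can be assigned a different slot, strictly earlier than its own,
so that the assigned slot and all slots between it and the point belong to $W$.
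\end{lemma}

\begin{proof}
Treat the points one at a time. Assign to each the latest unassigned slot strictly before its
own. Let $W$ consist of the assigned slots and the slots containing the points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By \eqref{eq:sup} we may assume that $V$ is finite. Under $\pr_s$, multiply the intensity of the
arrival points by $e^s$ and that of the service points by $e^{-s}$. After a change of time scale,
this is the original network with arrival rates $e^{2s}\lambda$. We apply
Proposition~\ref{prop:slow} with $s_1=\epsilon/2$, $\xi^T=X_i^T(0)$ and $w=1$.

The function $F_T$ is increasing in the arrival points and decreasing in the service points, so
\eqref{eq:russo} gives (i) with equality. In (ii), let $J_k$ be the number of points of queue $i$
in $[0,k]$.

For (iii), let $\zeta$ consist of at most $r$ points with distinct times. Apply
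Lemma~\ref{lem:slots} to the points of $\zeta$ at each queue $j$, obtaining a set of slots $W_j$.
Modify the input of queue $j$ in every slot of $W_j$, in one of two ways.
\begin{itemize}
\item To get $\eta^+$, delete the service points and add one arrival point at a uniform time.
\item To get $\eta^-$, delete the arrival points and add one service point at a uniform time.
Then give all service points in the slot new marks, uniform on $(0,a]$.
\end{itemize}
Let $N$ and $N'$ be the numbers of arrival and service points of queue $j$ in such a slot. Under
$\pr_s$ they are Poisson with means $\alpha=e^s\lambda_j$ and $\beta=e^{-s}b$. The laws of $\eta^+$
and $\eta^-$ have densities $L^+$ and $L^-$ which are products of at most $2r$ independent
factors, of the respective forms
\[
 \frac N\alpha\,e^\beta\,1(N'=0)
 \qquad\text{and}\qquad
 \frac{N'}\beta\,e^\alpha\Bigl(\frac ba\Bigr)^{N'}1(N=0,\ \text{all marks}\le a).
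\]
The second moments of these factors are bounded in terms of $a$ and $b$. Hence
$\|L^\pm\|_2\le B^r$.

It remains to show that, both for $\zeta'=\zeta$ and for $\zeta'=\emptyset$,
\begin{equation}
\label{eq:sandwich}
 F_T(\eta^-)\le F_T(\eta\cup\zeta')\le F(\eta^+).
\end{equation}
Let $Y^-$, $Y$ and $Y^+$ be the paths driven by $\eta^-$, $\eta\cup\zeta'$ and $\eta^+$, started
empty at a common time before all the modified slots. We prove $Y^-\le Y\le Y^+$ by induction over
the event times. A point of queue $j$ outside $W_j$ is common to the three inputs, so it
preserves the order. Next let $[u,v)$ be a maximal interval covered by $W_j$, and let
$t\in[u,v)$. Let $n$ and $n'$ count the arrival and service points of queue $j$ in
$\eta\cup\zeta'$ during $[u,t]$. By Lemma~\ref{lem:slots}, during $[u,t]$ the input $\eta^+$ gives
this queue at least $n$ arrivals and no service. The input $\eta^-$ gives it no arrivals and at
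least $n'$ service points, each of which removes a customer if one is present. Thus
\[
 Y_j^-(t)\le\max(Y_j(u-)-n',0)\le Y_j(t)\le Y_j(u-)+n\le Y_j^+(t),
\]
which completes the induction.

The second inequality in \eqref{eq:sandwich} follows, since $F_T\le F$ and the starting time may
be sent to $-\infty$. For the first, start $Y^-$ and $Y$ at time $-T$. The only new case is
$-T\in[u,v)$, and then $Y_j^-$ stays at zero until $v$.
\end{proof}

\subsection{Allocations with a limit in the own queue length}

\begin{theorem}
\label{thm:main}
Consider the queue length model. Let $0<\epsilon\le1$, $i\in V$ and $m\ge0$ be such that
\begin{equation}
\label{eq:own}
 |\phi_i(x)-\phi_i(y)|\le a\epsilon/4\quad
 \text{whenever $x_i,y_i>m$ and $x_j=y_j$ for all $j\ne i$}.
\end{equation}
Assume that at arrival rates $e^\epsilon\lambda$, queue $i$ is rate stable in every finite
subnetwork containing it. Then
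\[
 \pr_\lambda(\xi_i>m+x)\le C\epsilon^{-1}x^{-c\epsilon}\qquad\text{for all $x\ge1$},
\]
where $c,C>0$ depend only on $a$ and $b$.
\end{theorem}

If $\phi_i$ does not depend on $x_i$, then we may take $m=0$, which gives \eqref{eq:main}. More
generally, \eqref{eq:own} holds for some $m$ whenever $\phi_i$ converges as $x_i\to\infty$,
uniformly in the other coordinates. This is part of the uniform limit assumption of~\cite{bjl}.
The other queues need not be stable, and their rates need not have limits.

\begin{proof}
By \eqref{eq:sup} we may again take $V$ finite. Couple the processes $X'\le X''$ with arrival rates
$e^{\epsilon/2}\lambda$ and $e^\epsilon\lambda$, both started empty. Because $\phi$ is partially
decreasing and satisfies \eqref{eq:own}, at every time
\[
 \phi_i(X'')1(X_i''>0)\le\phi_i(X')1(X_i'>0)+a\epsilon/4+b\,1(X_i'\le m).
\]
Take expectations, average over $[0,t]$, and let $t\to\infty$. The left side gives the departure
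rate of $X_i''$, which equals $e^\epsilon\lambda_i$ by rate stability. The departure rate of
$X_i'$ is at most $e^{\epsilon/2}\lambda_i$. These numbers differ by at least $a\epsilon/2$, so
\begin{equation}
\label{eq:anchor}
 \pr_{e^{\epsilon/2}\lambda}(\xi_i\le m)\ge a\epsilon/(4b).
\end{equation}
Now apply Theorem~\ref{thm:general} with $\epsilon/2$ in place of $\epsilon$.
\end{proof}

\subsection{Nonexponential service times}

\begin{theorem}
\label{thm:workload}
Consider the workload model, and let $0<\epsilon\le1$. Assume that at arrival rates
$e^\epsilon\lambda$, queue $i$ is rate stable in every finite subnetwork containing it. Then
\[
 \pr_\lambda(\xi_i>x)\le C\epsilon^{-1}x^{-c\epsilon}\qquad\text{for all $x\ge1$},
\]
where $c,C>0$ depend only on $a$, $b$ and $g$.
\end{theorem}

\begin{proof}
We may take $V$ finite. Put $s_1=\epsilon/(3+2\gamma)$. Under $\pr_s$, let jobs with mark $h$
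arrive at queue $j$ with intensity
\[
 e^{3s}\lambda_j\,(1-s)e^{-(1-s)h}\,dh\,dt,
\]
and give them weight $\lceil h\rceil$. We check the conditions of Proposition~\ref{prop:slow} for
$\xi^T=X_i^T(0)$. The logarithmic derivative of the intensity is $3-(1-s)^{-1}+h\ge\lceil h\rceil$,
so (i) follows from \eqref{eq:russo}. In (ii), let $J_k$ be $bk$ plus the work arriving at queue
$i$ in $[0,k]$. The mean job size is bounded uniformly in $s$ by \eqref{eq:sizes}.

For (iii), take $L^-=1$. Given an $r$-perturbation $\zeta$, choose the sets $W_j$ by
Lemma~\ref{lem:slots}, and fix an integer $n$ with $ng(1)\ge2b$. Form $\eta^+$ by adding
independent jobs at uniform times, as follows. In every slot of $W_j$, add to queue $j$ a total
of $n$ jobs with marks conditioned to exceed $1$. In the slot assigned to a job of $\zeta$ with
mark $h$, add one more, with mark conditioned to exceed $h$.

The laws of these added points have densities at most $e/a$ and $e^h/a$, respectively, with
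respect to the intensity measure. By the Mecke equation, adding $l$ independent points to a slot
gives a likelihood ratio at most $N^l$ times the product of these bounds, where $N$ counts the
jobs of that queue in the slot. Here $l\le n+1$, there are at most $2r$ independent factors, and
the marks in $\zeta$ sum to at most $r$. So the density $L^+$ of $\eta^+$ satisfies
$\|L^+\|_2\le B^r$.

Let $Y$ and $Y^+$ be driven by $\eta\cup\zeta$ and $\eta^+$, started empty before all the modified
slots. The order $Y\le Y^+$ could first fail only at a time $t$ when a job of $\zeta$ arrives,
say at queue $j$. Let $[u,v)\ni t$ be the maximal interval covered by $W_j$, and let $k\ge1$ be
the number of its slots completed by time $t$. During $[u,t]$, queue $j$ receives at least $2bk$
more work in $Y^+$ than in $Y$, and it loses at most $b(k+1)\le2bk$ in $Y^+$. So the order does
not fail. Thus $F_T(\eta)\le F_T(\eta\cup\zeta)\le F(\eta^+)$, which proves (iii).

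Under $\pr_{s_1}$, a job size is distributed as $g(h/(1-s_1))\le e^{2\gamma s_1}g(h)$ with $h$
standard exponential. Multiplying all job sizes by a constant is equivalent to multiplying all
arrival rates by it, after rescaling time and work. Therefore
$\pr_{s_1}(\xi_i=0)\ge\pr_{e^\epsilon\lambda}(\xi_i=0)$, and Proposition~\ref{prop:slow} with
$m=0$ gives
\begin{equation}
\label{eq:workprod}
 \pr_\lambda(\xi_i>x)\,\pr_{e^\epsilon\lambda}(\xi_i=0)\le Cx^{-c\epsilon}.
\end{equation}
The proof of \eqref{eq:anchor}, applied to work instead of customers, shows that
$\pr_{e^{\epsilon/2}\lambda}(\xi_i=0)\ge a\epsilon\E g(h)/(2b)$. We conclude by using
\eqref{eq:workprod} with $\epsilon/2$.
\end{proof}

\subsection{Infinite networks}

Let $\theta_i$ be the supremum of those $\theta\ge0$ for which queue $i$ is stable at arrival rates
$\theta\lambda$. Define $\theta_i^U$ in the same way for the subnetwork $U$. By monotonicity, the
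queue is stable below its threshold and unstable above it.

\begin{theorem}
\label{thm:infinite}
Consider either the workload model, or the queue length model in which $\phi_i$ converges
uniformly as $x_i\to\infty$. Then
\[
 \theta_i=\inf\{\theta_i^U: U\ni i \text{ finite}\}.
\]
At arrival rates $\theta\lambda$ with $0<\theta<\theta_i$, the tail of $\xi_i$ decays at least like
a power.
\end{theorem}

\begin{proof}
We have $\theta_i\le\theta_i^U$ by \eqref{eq:sup}. Conversely, if $0<\theta<\inf_U\theta_i^U$,
choose $\epsilon\in(0,1]$ with $e^\epsilon\theta<\inf_U\theta_i^U$. Apply Theorem~\ref{thm:main} or
Theorem~\ref{thm:workload} to $\theta\lambda$, with $a$ and $b$ adjusted accordingly.
\end{proof}

If the finite subnetworks satisfy the assumptions of~\cite[Theorem~4]{bjl}, that theorem gives
their stability thresholds. Taking the infimum then gives the threshold of the infinite network.

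The convergence assumption cannot be dropped. Take $V=\Z_+$ and unit arrival rates. Let
$\phi_j=2$ for $j\ge1$, and let $\phi_0(x)$ equal $2$ if $x_0>\sum_{j\ge1}x_j$ and $1/2$
otherwise. Every finite subnetwork is stable by~\cite[Proposition~5]{bjl}. In the infinite network
the sum is infinite, and queue $0$ is unstable.

\section{Applications}
\label{sec:applications}

\subsection{Two queues attaining the worst case}

\begin{theorem}
\label{thm:optimal}
There is an absolute constant $c_0>0$ with the following property. For each $0<\epsilon\le1/30$ and
$x\ge1$, there is a two-queue model with $\lambda=(1,1)$, service rates in $[1/2,3]$, and $\phi_2$
independent of $x_2$, which is stable at $e^\epsilon\lambda$ and satisfies
\[
 \pr_\lambda(\xi_2>x)\ge c_0\min(1,\epsilon^{-1}x^{-5\epsilon}).
\]
\end{theorem}

\begin{proof}
Let $l\ge1$ be the largest integer with $2^l\le1/(15\epsilon)$. Put $T=32x/\epsilon^2$,
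$k=\lceil\log(4T)/\log(3/2)\rceil$ and $n=2k+l$. Define
\[
 \phi_1=\begin{cases}e^\epsilon/2,&k<x_1\le n,\\ 2e^\epsilon,&\text{otherwise},\end{cases}
 \qquad
 \phi_2=\begin{cases}2,&x_1\le k,\\ 1-\epsilon,&x_1>k.\end{cases}
\]
This allocation is partially decreasing, and queue 1 is a birth and death process.

At rates $e^\epsilon\lambda$, the stationary weights of queue 1 start at $1$, halve up to level
$k$, double up to the value $2^l$ at level $n$, and halve thereafter. They sum to at most
$5\cdot2^l$, so $\pr(\xi_1\le k)\ge3\epsilon$. The mean of $\phi_2$ is therefore at least
$1+2\epsilon>e^\epsilon$, and the network is stable by~\cite[Proposition~5]{bjl}.

At rates $\lambda$, the weight of level $n$ becomes $q=2^le^{-\epsilon n}$. Since
$2e^{-\epsilon}\ge3/2$, the weights now sum to at most $2+4q$. So
$\pr_\lambda(\xi_1=n)\ge\min(1,q)/6$. Run the stationary process, and condition on queue 1 being
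at $n$ at time $0$. It makes on average at most $T$ jumps from $n$ to $n-1$ during $[0,T]$. After
each such jump it reaches $k$ before $n$ with probability at most $(2/3)^k$. Hence it stays above
$k$ throughout $[0,T]$ with probability at least $3/4$.

On that event, queue 2 at time $T$ is at least its number of arrivals in $[0,T]$ minus its number
of service points with mark at most $1-\epsilon$. This difference has mean $\epsilon T$ and
variance at most $2T$, so it exceeds $\epsilon T/2>x$ with probability at least $3/4$. We get
$\pr_\lambda(\xi_2>x)\ge\min(1,q)/12$. Finally,
\[
 q\ge(30\epsilon)^{-1}e^{-\epsilon(l+2)}(128x/\epsilon^2)^{-5\epsilon},
\]
which is at least a constant times $\epsilon^{-1}x^{-5\epsilon}$.
\end{proof}

Fix $0<p<c_0$, and consider all networks with $a=1/2$ and $b=3$ that satisfy the assumptions of
Theorem~\ref{thm:main} with $m=0$. By Theorems~\ref{thm:main} and~\ref{thm:optimal}, the supremum
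of the $(1-p)$-quantile of $\xi_i$ over these networks is $(1/\epsilon)^{\Theta(1/\epsilon)}$ as
$\epsilon\to0$. The supremum of the mean is infinite for every $\epsilon\le1/30$.

\subsection{A lattice network loaded beyond saturation}

Consider the queue length model on $V=\Z^d$ with a common arrival rate $\lambda$. A queue with $n$
nonempty nearest neighbors is served at rate $\psi(n)$, where $\psi$ is strictly positive and
decreasing. Choose the time unit so that $\psi(2d-1)=1$, and let $\kappa=\psi(2d)$ be the
saturated service rate. One example is the random access rate, proportional to $p(1-p)^n$, for
which $\kappa=1-p$.

If $\lambda<\kappa$, each queue is dominated by a stable M/M/1 queue. On a finite torus the network
is unstable for every $\lambda>\kappa$, by~\cite[Theorem~3]{bjl} with $n=0$. The infinite network
behaves differently.

\begin{theorem}
\label{thm:lattice}
For each $d\ge2$ there is $\lambda_0>0$, depending only on $d$, such that if
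$\kappa<\lambda\le\lambda_0$, then the network on $\Z^d$ is stable and
\[
 \pr(\xi_0>x)=\exp\bigl(-(\log x)^{d+o(1)}\bigr)\qquad\text{as $x\to\infty$}.
\]
\end{theorem}

So the subnetworks in Theorem~\ref{thm:infinite} cannot be replaced by tori. Moreover, a
homogeneous planar network with exponential service times can have queue lengths with tails of
log-normal type.

\begin{proof}
The upper bound, which implies stability, is proved in Appendix~\ref{sec:renorm}. For the lower
bound, we show that a box of nonempty queues can take exponentially long to empty.

Put $b=\psi(0)$, $\delta=(\lambda-\kappa)/2$, $t_{-1}=0$, and $t_n=(1+\delta/(4b))^n$ for $n\ge0$.
Start the network empty at time $-1$. A site $i\in[-L,L]^d$ has depth $n=L-\|i\|_\infty$. Consider
the following conditions on its input.
\begin{enumerate}[(a)]
\item In $[-1,0)$ there are at least $H$ arrivals and no service points.
\item For all $t\ge0$, the number of arrivals in $[0,t]$ minus the number of service points in
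$[0,t]$ with mark at most $\kappa$ is at least $\delta t-H/4$.
\item In $(t_{n-1},t_n]$ there are at most $\delta t_{n-1}+H/4$ service points.
\end{enumerate}
For a large constant $H$, conditions (b) and (c) each have probability at least $3/4$, by the law
of large numbers and Markov's inequality. Condition (a) is independent of them. So all three hold
throughout the box with probability at least $e^{-CL^d}$.

On this event, every site of depth $n$ is nonempty during $[0,t_n]$. Otherwise, consider the first
violation, at a site $i$ of depth $n$ and a time $t\le t_n$. From time $0$ until
$t'=\min(t,t_{n-1})$ all neighbors of $i$ are nonempty, so its length at $t'$ is at least
$3H/4+\delta t'$. By (c), its length at $t$ is at least $H/2$, a contradiction.

It follows that the origin holds more than $\delta t_{L-1}$ customers at time $t_{L-1}$. This
exceeds $x$ for some $L=O(\log x)$. Hence $\pr(\xi_0>x)\ge\exp(-C'(\log x)^d)$ for large $x$.
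\end{proof}

\section{Conclusion}
\label{sec:conclusion}

For monotone coupled queues, a margin in the stability condition yields a tail bound that is
uniform over all networks, and \eqref{eq:main} is the best such bound up to constants. This
reduces the stability of an infinite network to that of its finite parts.

Several questions remain open. Our results do not decide stability exactly at the threshold, and
for infinite networks they concern the regime reached from the empty state. The proofs use the
lower bounds on the rates in Section~\ref{sec:model}, and condition \eqref{eq:sizes} excludes
Pareto and log-normal job sizes. Finally, we have not proved the upper bound in
Theorem~\ref{thm:lattice} for $d=1$. There the lower bound and Theorem~\ref{thm:infinite} show
that the tail lies between two powers at any load strictly between $\kappa$ and the stability
threshold, but we have not shown that such loads exist.

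\appendix

\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:kkl}}
\label{sec:kklproof}

Equip a discrete cube with the product Bernoulli$(p)$ measure, $p\le1/2$, and put
$\sigma^2=p(1-p)$. Write $f=\sum_S\hat f(S)\chi_S$, where $\chi_S(y)=\prod_{j\in S}(y_j-p)/\sigma$.
Let $f_{S\to y}$ be $f$ with the coordinates in $S$ set to $y$. Put
$\partial_jf=f_{j\to1}-f_{j\to0}$ and $\partial_S=\prod_{j\in S}\partial_j$, so that
\begin{equation}
\label{eq:fourier}
 \|\partial_Sf\|_2^2=\sigma^{-2|S|}\sum_{S'\supset S}\hat f(S')^2 .
\end{equation}
Theorem~1.3 of~\cite{kllm} states that for every real function $G$ on the cube,
\[
 \Bigl\|\sum_S5^{-|S|}\hat G(S)\chi_S\Bigr\|_4^4\le\|G\|_2^2\,\max_S\|\partial_SG\|_2^2 ,
\]
where the maximum includes $S=\emptyset$. If $u$ has degree at most $r$, we take
$\hat G(S)=5^{|S|}\hat u(S)$ and use \eqref{eq:fourier} to get
\begin{equation}
\label{eq:hyper}
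 \|u\|_4^4\le625^r\,\|u\|_2^2\,\max_S\|\partial_Su\|_2^2 .
\end{equation}

\emph{Discretization.} Up to null sets, identify $(Z,\nu)$ with an interval under Lebesgue
measure, in such a way that each level set of $w$ is an interval. Cut it into $2^n$ cells of equal
length $\ell$, and keep the cells $j$ on which $w$ has a constant value $w_j$. Let $Y_j$ indicate
that cell $j$ contains a point of $\eta$. These variables are independent Bernoulli with
$p=1-e^{-\ell}$. Put $f(Y)=\E[F\mid Y]$ and $w(S)=\sum_{j\in S}w_j$. As $n\to\infty$, the
$\sigma$-fields generated by $Y$ increase to that of $\eta$, up to null sets. Hence
$\Var f\to\Var F$.

A cell is nonempty with probability at most $\ell$. Given that it is nonempty, it contains a
single uniform point with probability at least $1-\ell$. Jensen's inequality therefore bounds
$\|\partial_jf\|_1$ by $2\ell$ plus the average of $\pr(F(\eta\cup\{z\})\ne F(\eta))$ over cell
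$j$. Since $\sigma^2\le\ell$,
\begin{equation}
\label{eq:total}
 \sigma^2\sum_jw_j\|\partial_jf\|_1\le I(F)+2\ell\int w\,d\nu .
\end{equation}
In the same way, the hypothesis gives $\|f_{S\to y}-f_{S\to0}\|_1\le e^{-11r}+2r\ell$ whenever
$w(S)\le r$. For nonempty $S$, the function $\partial_Sf$ is a signed sum of $2^{|S|}$ such
differences, each bounded by one. Thus
\begin{equation}
\label{eq:delta}
 \|\partial_Sf\|_2^2\le\Delta:=4^r(e^{-11r}+2r\ell)\qquad\text{if $S\ne\emptyset$ and $w(S)\le r$}.
\end{equation}

\emph{Sets of large weight.} By \eqref{eq:fourier} and $|\partial_jf|\le1$,
\[
 \sum_{w(S)>r}\hat f(S)^2\le\frac1r\sum_Sw(S)\hat f(S)^2
 \le\frac{\sigma^2}r\sum_jw_j\|\partial_jf\|_1 .
\]

\emph{Sets of small weight.} Let $u_j$ be the orthogonal projection of $\partial_jf$ onto the span
of those $\chi_S$ with $j\notin S$ and $w(S)+w_j\le r$. It has degree at most $r$. By
\eqref{eq:fourier} and \eqref{eq:delta}, $\|\partial_Su_j\|_2^2\le\Delta$ for all $S$. H\"older's
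inequality and \eqref{eq:hyper} give
\[
 \|u_j\|_2^2\le\|u_j\|_4\|\partial_jf\|_{4/3}
 \le5^r\Delta^{1/4}\|u_j\|_2^{1/2}\|\partial_jf\|_1^{3/4}.
\]
Solving for $\|u_j\|_2$ and summing over $j$, we find
\[
 \sum_{0<w(S)\le r}\hat f(S)^2\le\sigma^2\sum_j\|u_j\|_2^2
 \le(625^r\Delta)^{1/3}\sigma^2\sum_j\|\partial_jf\|_1 .
\]

Add the two bounds, use \eqref{eq:total}, and let $\ell\to0$. Because $2500e^{-11}<e^{-3}$, we
obtain $\Var F\le(r^{-1}+e^{-r})I(F)\le2I(F)/r$. \qed

\subsection{The upper bound in Theorem~\ref{thm:lattice}}
\label{sec:renorm}

We use a self-similar block construction, in the spirit of G\'acs~\cite{gacs}. Suppose that each
point $(v,t)\in\Z^d\times\Z$ is randomly labeled \emph{alive} or \emph{dead}, that all points with
$t<0$ are alive, and that a random set of points is marked as \emph{errors}. Let $D_v(J)$ and
$E_v(J)$ count the dead points and the errors at site $v$ with times in $J$. We call this an
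\emph{$(A,\delta)$-pattern} if the following hold.
\begin{enumerate}[(P1)]
\item If $(v,t-1)$ is alive and $(v,t)$ is not an error, then $(v,t)$ is alive.
\item If $(v,s)$ is alive, $v'$ is a neighbor of $v$, and $J=[s,t]$, then
$D_v(J)\le A\,(D_{v'}(J)+E_v(J))$.
\item Any $n$ given points are all errors with probability at most $\delta^n$.
\end{enumerate}
It is enough to check (P2) when $v$ is dead at all the times $s+1,\dots,t$. The general case
follows by summing over runs of dead times.

\begin{lemma}
\label{lem:base}
For each $\delta>0$ there are $\tau,\lambda_0>0$, depending only on $\delta$, with the following
property. Let $\lambda\le\lambda_0$, keep the network empty before time $0$, and call $(v,t)$ alive
if queue $v$ is empty throughout the period $[t\tau,(t+1)\tau)$. With a suitable set of errors,
this is a $(2,\delta)$-pattern.
\end{lemma}

\begin{proof}
Fix $v$. Let $Y_t$ be twice the number of arrivals in period $t$, plus one if this period has no
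service point with mark at most $1$. Call a nonempty integer interval $J$ heavy if
$\sum_{t\in J}Y_t\ge|J|/2$. Declare $(v,t)$ an error if $t$ is the right end of a heavy interval.
A period that is not an error has no arrival, which gives (P1).

For (P2), let $v$ be alive at $s$ and dead on $(s,t]$. Let $t'$ be the last time in $(s,t]$ that
is not an error, or $t'=s$ if there is none. Each period in $(s,t']$ with $Y=0$ and $v'$ alive
contains a departure from $v$. There are no more departures than arrivals in the periods
$(s,t']$. Hence
\[
 t'-s\le\sum_{s<u\le t'}Y_u+D_{v'}([s,t])\le(t'-s)/2+D_{v'}([s,t]).
\]
Since $t-t'\le E_v([s,t])$, this proves (P2).

Errors at different sites are independent, so for (P3) consider $n$ errors at one site. Cover them
by disjoint heavy intervals, each ending at the last error not yet covered. The family is
determined by its sequence of lengths, so there are at most $2^k$ families of total length $k$.
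If $\E e^{\beta Y_0}\le2$, the probability in (P3) is therefore at most
$\sum_{k\ge n}(4e^{-\beta/2})^k$. This is at most $\delta^n$ for large $\beta$. Given $\beta$, the
moment condition holds once $\tau$ is large and $\lambda_0\tau$ is small.
\end{proof}

\begin{lemma}
\label{lem:step}
Put $q=2(2d+1)$. Let $K\ge16dq$ and $A\ge2$ be integers, and put $\Lambda=4dK$ and
$T=A^{2\Lambda}$. Consider an $(A,\delta)$-pattern with $\delta\le A^{-6\Lambda}$. Group the sites
into cubes of side $K$ and the times into blocks $[nT,(n+1)T)$. Call a cube alive in a block if at
some time in that block all its sites are alive. With a suitable set of errors, this is an
$(A^\Lambda,\delta^{K^d/(2q)})$-pattern.
\end{lemma}

\begin{proof}
Declare $(Q,t)$ an error if the cube $Q$ and its $2d$ neighbors together contain at least $K^d$
old errors during the blocks $t-1$ and $t$. Put $M=(2A)^{dK}K^d$. Then $M\le A^{3dK}$, so
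$4M\le A^\Lambda$ and $2M^2\le T$.

We first prove a claim. Suppose that a cube is alive in block $t-1$ and contains fewer than $K^d$
old errors in blocks $t-1$ and $t$. Then each of its sites is dead at most $M$ times in block $t$.
Indeed, let $J$ run from a time in block $t-1$ at which all its sites are alive to the end of block
$t$. Some site has no errors in $J$, so it stays alive by (P1). Any other site is joined to it by a
path of length at most $dK$ in the cube. By (P2), each step along this path changes a bound $D$ on
the number of dead times into $A(D+K^d)$. The claim follows. Since $K^dM<T$, it implies (P1) for
the new pattern.

For (P2), let $Q$ be alive in block $s$ and dead in the next $n\ge1$ blocks, and let $Q'$ be a
neighbor. Put $R=D_{Q'}([s,s+n])+E_Q([s,s+n])$. Then $R\ge1$ by (P1). Call a block $t\in(s,s+n]$
good if $(Q',t-1)$ is alive and $(Q,t)$ is not an error. At most $R$ of these $n$ blocks are not
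good. In a good block, each site of $Q'$ is dead at most $M$ times by the claim, and each site of
$Q$ has at most $M$ errors.

Let $J$ run from a time in block $s$ at which all sites of $Q$ are alive to the end of block
$s+n$. Then $D_{v'}(J)$ for $v'\in Q'$ and $E_v(J)$ for $v\in Q$ are at most $nM+2RT$. Applying
the old (P2) along paths from $Q'$ into $Q$ gives $D_v(J)\le(2A)^{dK}(nM+2RT)$ for all $v\in Q$.
At each of $nT$ times some site of $Q$ is dead, so
\[
 nT\le M(nM+2RT)\le nT/2+2MRT .
\]
Thus $n\le4MR\le A^\Lambda R$.

For (P3), note that each old point is counted in the definition of $q$ new points. If $n$ given
new points are errors, then a fixed set of at most $nqK^dT$ old points contains
$k=\lceil nK^d/q\rceil$ errors. A union bound over $k$-subsets bounds the probability of this by
$(eq^2T\delta)^k$. Finally, $eq^2T\le A^{3\Lambda}\le\delta^{-1/2}$.
\end{proof}

We now prove the upper bound. Put $K_0=16dq$, and take $\lambda_0\le1/20$ from
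Lemma~\ref{lem:base} with $\delta=2^{-24dK_0}$. Each application of Lemma~\ref{lem:step}
multiplies the ratio $\log(1/\delta)/\log A$ by $K^{d-1}/(8dq)$, which is at least $2$ because
$d\ge2$. Fix any $K\ge K_0$. Apply the lemma with $K_0$ until the ratio reaches $24dK$, and with
$K$ from then on. This produces $(A_k,\delta_k)$-patterns whose time units have real length
$\ell_k$, where
\[
 \log(1/\delta_k)\ge c\,\bigl(K^d/(2q)\bigr)^k,\qquad \log\ell_k\le C\,(4dK)^k ,
\]
and $c,C>0$ may depend on $K$ and $d$.

Suppose that a point of the $k$-th pattern is dead. By (P1), either its site has an error in the
current or the preceding block, or its cube is dead in the preceding block. The first alternative
has probability at most $2T_k\delta_k\le\delta_k^{1/2}$, where $T_k$ is the block length at this
step. The second is a dead point of the next pattern, with a smaller time index. Points with
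negative times are alive, so iteration shows that any point of the $k$-th pattern is dead with
probability at most $\sum_{j\ge k}\delta_j^{1/2}\le2\delta_k^{1/2}$.

Given a large $x$, choose $k$ with $\ell_k\le x<\ell_{k+1}$. For a real time $t$, consider the
point of the $k$-th pattern that covers the origin during the time unit preceding that of $t$. If
it is alive, then queue $0$ was empty at some moment in $[t-2x,t]$. In that case $X_0(t)$ is at
most the number of arrivals in this interval, which is Poisson with mean at most $x/10$. Hence,
uniformly in $t$,
\[
 \pr(X_0(t)>x)\le2\delta_k^{1/2}+e^{-x}\le\exp\bigl(-c'(\log x)^{\alpha}\bigr),
 \qquad\alpha=\frac{\log(K^d/(2q))}{\log(4dK)} .
\]
Since $\alpha\to d$ as $K\to\infty$, the proof is complete. \qed

\end{document}
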